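\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\title[Lyapunov exponents and Toledo invariants]{Lyapunov exponents, Toledo invariants and variations of Hodge structures}
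\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the Lyapunov exponents of a flat bundle over a hyperbolic curve from below by a topological invariant. Let the monodromy lie in $\U(p,q)$ with $p\le q$, and let $\tau$ be the Toledo invariant, normalized so that the Milnor--Wood inequality reads $|\tau|\le p$. Then the $p$-th exponent is at least $|\tau|-p+1$. On a compact curve this gives the exact minimum of that exponent for every value of $\tau$. The bound needs neither a holomorphic subbundle nor discreteness of the monodromy.

In signature $(1,q)$ we express the exponent as the energy of a harmonic form and deduce a converse to Kontsevich's formula: if $\tau\neq0$, the exponent equals $|\tau|$ only for variations of Hodge structures. This locates the minima of the exponent on the real character variety in rank two. It also shows that the exponent of any representation into $\SL_2(\CC)$ is plurisubharmonic on Teichm\"uller space.
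\end{abstract}

\maketitle

\section{Introduction}

Parallel transport along the geodesics of a hyperbolic curve $C$ turns a flat bundle into a linear cocycle, which has Lyapunov exponents. Most of what is known about the size of these numbers comes from holomorphic geometry. For a variation of Hodge structures of weight one, Kontsevich's formula \cite{Kon,For,EKZ,KM} identifies the sum of the positive exponents with the normalized degree of the Hodge bundle. For an arbitrary flat bundle, Eskin, Kontsevich, M\"oller and Zorich \cite{EKMZ} showed that the normalized degree of a holomorphic subbundle of rank $k$ is a lower bound for the sum of the top $k$ exponents. The difference between the two sides was described by Daniel and Deroin \cite{DD} and by Costantini \cite{Cos}. Yu and Zhang \cite{YZ} recently studied when it vanishes.

In \cite{Cos} the exponents are also considered as functions on moduli spaces of flat bundles, and a lower bound is conjectured on Hitchin components. A statement about a whole component is beyond the inequality of \cite{EKMZ}, which is void when the underlying holomorphic bundle is semistable, as it is at a general point. The conjecture was proved by Costantini and Martin-Baillon \cite{CMB} using the Anosov property and the regularity of limit curves. These tools are not available on components that contain non-discrete representations.

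In this paper we show that topology alone can force such bounds. Let $\rho\colon\pi_1(C)\to\U(p,q)$ be a representation, with $1\le p\le q$. Its spectrum consists of numbers $\lambda_1\ge\dots\ge\lambda_p\ge0$, their negatives, and $q-p$ further zeros. We normalize it so that the uniformizing representation has $\lambda_1=1$. If $C$ is compact of genus $g$ and $F$ is a positive definite smooth subbundle of rank $p$, we put
\[\tau=\frac{\deg F}{g-1}.\]
This is the normalized Toledo invariant. It is locally constant in $\rho$, it does not depend on the complex structure, and $|\tau|\le p$ by the Milnor--Wood inequality \cite{DT}. The definition for curves with cusps is given in Section \ref{sec:setup}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $C$ be a hyperbolic curve of finite area and let $\rho\colon\pi_1(C)\to\U(p,q)$ have non-expanding cusp monodromy. Then
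\[\lambda_p\ \ge\ |\tau|-p+1 .\]
If $C$ is compact of genus $g$ and $d$ is an integer with $|d|\le p(g-1)$, then the minimum of $\lambda_p$ over all representations with $\deg F=d$ is
\[\max\Big\{0,\ \frac{|d|}{g-1}-p+1\Big\}.\]
It is attained by a variation of Hodge structures, which for $p=q$ can be taken with monodromy in $\Sp(2p,\RR)$.
\end{theorem}

Thus, among representations with a given Toledo invariant, $\lambda_p$ is bounded away from zero exactly when $|\tau|>p-1$, and the minimum is the same for all complex structures. For Fuchsian representations the theorem is Thurston's inequality for the length of a random geodesic, see \cite{Bon}. More generally, the maximal case $|\tau|=p$ on a compact curve is accessible to the method of \cite{CMB}, through the entropy computation of \cite{PSW}. To our knowledge the non-maximal cases are new, already for $\SL_2(\RR)$.

For $p=1$ we can say exactly what the difference between the two sides is.

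\begin{theorem}\label{thm:energy}
In the situation of Theorem \ref{thm:main} let $p=1$. There is a square integrable harmonic one-form $\alpha$ on $C$, with values in a flat unitary bundle of Hilbert spaces attached to $\rho$, such that
\[\lambda_1=\frac{\|\alpha^{1,0}\|^2+\|\alpha^{0,1}\|^2}{2\vol(C)},\qquad
\tau=\frac{\|\alpha^{1,0}\|^2-\|\alpha^{0,1}\|^2}{2\vol(C)}.\]
If $\tau\ne0$, then $\lambda_1=|\tau|$ if and only if $\rho$ underlies a variation of Hodge structures of weight one on $C$.
\end{theorem}

So in signature $(1,q)$ Kontsevich's formula is the equality case of an inequality valid for all flat bundles, and it detects Hodge structures. We then turn to the rank two picture drawn in \cite{Cos}.

\begin{theorem}\label{thm:ranktwo}
Let $S$ be a closed oriented surface of genus $g\ge2$.
\begin{enumerate}
\item Fix a complex structure on $S$ and an integer $e$ with $0<|e|\le g-1$. Among representations into $\SL_2(\RR)$ with $\deg F=e$, the minimum of $\lambda_1$ is $|e|/(g-1)$. It is attained exactly at the variations of Hodge structures.
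\item Fix a representation of $\pi_1(S)$ into $\SL_2(\CC)$ or $\U(1,q)$. Then $\lambda_1$ is a real analytic function on Teichm\"uller space. Either it vanishes identically, or it is positive and $-1/\lambda_1$ is plurisubharmonic. In the second case $\log\lambda_1$ and $\lambda_1$ are plurisubharmonic too.
\end{enumerate}
\end{theorem}

Finally, every nonzero Toledo invariant forces a definite amount of growth, in every signature.

\begin{theorem}\label{thm:sum}
If $C$ is compact, every representation into $\U(p,q)$ satisfies
\[\lambda_1+\dots+\lambda_p\ \ge\ \tau^2/p .\]
\end{theorem}

It is natural to ask whether the sum is always at least $|\tau|$. We prove this for $p=1$ and for $|\tau|=p$, and we leave the general case open.

The proof of Theorem \ref{thm:main} comes down to Fourier analysis on a large hyperbolic circle. The imaginary part of the kernel $-\log\det(1-W^*Z)$ on the symmetric space measures symplectic areas of triangles, and its average is determined by $\tau$. This kernel is not positive definite for $p\ge2$, so we replace the determinant by one diagonal entry. The new kernel is positive definite, its growth is controlled by $\lambda_p$, and its imaginary part differs from the old one by at most $(p-1)\pi/2$. The theorem then follows because the conjugate integral of a positive definite function is bounded by its value at the origin.

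Several ingredients are borrowed. The use of areas of triangles to study the Toledo invariant goes back to \cite{DT,Tol89}. The embedding of complex hyperbolic space into a Hilbert space is classical \cite{FH}. For random walks, the relation between quadratic displacement and the harmonic part of a Hilbert cocycle appears in \cite{EO,Bou}. The second variation in Section \ref{sec:ranktwo} is the computation of Toledo \cite{Tol12} and Kim--Wan--Zhang \cite{KWZ} for a flat target. A different link between the Euler class and leafwise dynamics is the proof of the Milnor--Wood inequality by harmonic measures, due to Frankel and Thurston, see \cite{AMN}.

\subsection{Structure of the paper}
Section \ref{sec:setup} expresses the exponents and the Toledo invariant through an equivariant map to the symmetric space. Section \ref{sec:ineq} proves Theorem \ref{thm:main} and extends the inequality to ball quotients. Section \ref{sec:equality} proves Theorem \ref{thm:energy}, and Section \ref{sec:ranktwo} deduces Theorem \ref{thm:ranktwo} from it. Section \ref{sec:sum} proves Theorem \ref{thm:sum}, and Section \ref{sec:open} lists open questions.

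\section{Lyapunov exponents for Hermitian flat bundles}\label{sec:setup}

In this section we fix the notation and recall the facts needed later.

\subsection{The symmetric space}
Equip $\CC^p\oplus\CC^q$ with the form $|x|^2-|y|^2$. Taking graphs identifies the set of positive definite $p$-planes with the convex domain
\[\Omega=\{Z\colon\CC^p\to\CC^q\ \text{linear},\ \|Z\|_{\mathrm{op}}<1\}.\]
An element $h=\left(\begin{smallmatrix}h_1&h_2\\h_3&h_4\end{smallmatrix}\right)$ of $\U(p,q)$ acts by $hZ=(h_3+h_4Z)(h_1+h_2Z)^{-1}$. The action is transitive and the stabilizer of $0$ is $\U(p)\times\U(q)$. We define
\[k(Z,W)=-\log\det(1-W^*Z)=\sum_{n\ge1}\frac{\tr (W^*Z)^n}{n},\qquad K(Z)=k(Z,Z).\]
Since $h$ preserves the form, we have
\[1-(hW)^*(hZ)=\big((h_1+h_2W)^*\big)^{-1}(1-W^*Z)(h_1+h_2Z)^{-1}.\]
Hence, if $\ell_h$ is a holomorphic logarithm of $\det(h_1+h_2Z)$ on $\Omega$,
\begin{equation}\label{eq:transf}
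k(hZ,hW)=k(Z,W)+\ell_h(Z)+\overline{\ell_h(W)}.
\end{equation}
In particular the K\"ahler form $\omega=\frac i2\partial\bar\partial K$ is invariant. The associated metric is the Hilbert--Schmidt norm at $0$.

For $Z,W\in\Omega$ choose $h$ with $hW=0$, and write the singular values of $hZ$ as $\tanh\mu_i$, with $\mu_1\ge\dots\ge\mu_p\ge0$. The numbers $\mu_i=\mu_i(W,Z)$ are invariants of the pair. Each point of $\Omega$ defines a positive metric on $\CC^{p+q}$, by reversing the sign of the form on the orthogonal complement of the $p$-plane. The singular values of the identity map between the metrics of $W$ and $Z$ are the $e^{\pm\mu_i}$, together with $q-p$ ones. Calabi's diastasis
\begin{equation}\label{eq:diastasis}
D(W,Z)=K(Z)+K(W)-2\Re k(Z,W)=2\sum_{i=1}^p\log\cosh\mu_i(W,Z)
\end{equation}
is invariant by \eqref{eq:transf}, and the second equality is checked at $W=0$.

\subsection{Exponents and Toledo invariant}
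Write $C=\Gamma\backslash\DD$, where the unit disc carries the metric $|\dd z|/(1-|z|^2)$ of curvature $-4$, as in \cite{EKMZ,Cos}. Let $G$ be the group of holomorphic automorphisms of $\DD$, and let $\dd a$ be the invariant probability measure on $\Gamma\backslash G\cong T^1C$. The point $x_R=\tanh R$ is at distance $R$ from $0$.

A disc of radius $s$ has area $\pi\sinh^2s$ and perimeter $\pi\sinh 2s$. Let $S_s$ and $B_s$ be the operators that average a function over circles and discs of radius $s$. Green's formula reads
\begin{equation}\label{eq:green}
S_R\psi-\psi=\frac12\int_0^R\tanh(s)\,B_s\Delta\psi\ \dd s .
\end{equation}

We always assume that $\rho\colon\Gamma\to\U(p,q)$ has non-expanding cusp monodromy. This means that parabolic elements are sent to matrices whose eigenvalues have modulus one.

\begin{defn}
A map $u\colon\DD\to\Omega$ is \emph{admissible} if it is smooth and $\rho$-equivariant and its differential is bounded.
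\end{defn}

\begin{lem}\label{lem:admissible}
There is an admissible map whose second covariant derivative is also bounded.
\end{lem}

\begin{proof}
Let $\gamma$ generate the stabilizer of a cusp, and let $\rho(\gamma)=s\exp N$ be the Jordan decomposition. By assumption $s$ lies in a compact subgroup. Its centralizer is reductive. By the Jacobson--Morozov theorem there is a homomorphism $\iota$ from $\SL_2(\RR)$ to this centralizer which sends the unipotent lift of $\gamma$ to $\exp N$. We take $\iota$ trivial if $N=0$.

The element $s$ and the group $\iota(\SO(2))$ generate a relatively compact group, so they fix a point of $\Omega$. The orbit map at this point is an $\iota$-equivariant map $\DD\to\Omega$ with values in the fixed set of $s$. It intertwines $\gamma$ and $\rho(\gamma)$, and its covariant derivatives are bounded by homogeneity. We use these maps near the cusps. They extend over the remaining compact part of $C$ because $\Omega$ is contractible.
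\end{proof}

An admissible map defines a metric on the flat bundle which is integrable in the sense of the Oseledets theorem. The exponents do not depend on the choice of such a metric \cite[Lemma 2.6]{KM}. The Oseledets theorem and dominated convergence give
\begin{equation}\label{eq:lyap}
\lambda_i=\lim_{R\to\infty}\frac1R\int_{\Gamma\backslash G}\mu_i\big(u(a0),u(ax_R)\big)\,\dd a,\qquad i=1,\dots,p.
\end{equation}

\begin{defn}
The \emph{normalized Toledo invariant} of $\rho$ is
\[\tau=\frac1{\vol(C)}\int_C u^*\omega,\]
where $u$ is an admissible map.
\end{defn}

This number does not depend on $u$. Indeed, the geodesic homotopy between two admissible maps gives a primitive of the difference of the two forms, and this primitive grows at most linearly in the cusps. Closed horocycles shrink exponentially, so Stokes' theorem applies. If $C$ is compact, $u$ defines a positive subbundle $F$ whose first Chern form is $u^*\omega/\pi$. Since $\vol(C)=\pi(g-1)$, we recover $\tau=\deg F/(g-1)$.

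We say that $\rho$ \emph{underlies a variation of Hodge structures of weight one} if there is a holomorphic or antiholomorphic equivariant map $u\colon\DD\to\Omega$. The Hodge bundle is then $F$ or $F^\perp$ respectively. Such a map is admissible by the Schwarz lemma, and Kontsevich's formula states that $\lambda_1+\dots+\lambda_p=|\tau|$.

\section{The main inequality}\label{sec:ineq}

In this section we prove Theorem \ref{thm:main}. Fix an admissible map $u$. For $a\in G$ choose $h\in\U(p,q)$ with $h0=u(a0)$, and set
\[Z_a(x)=h^{-1}u(ax),\qquad x\in\DD .\]
Thus $Z_a(0)=0$. The map $Z_a$ is well defined up to the action of $\U(p)\times\U(q)$. Up to this action it depends only on the class of $a$ in $\Gamma\backslash G$. Since $u$ is Lipschitz, $Z_a(x)$ stays in a compact subset of $\Omega$ when $x$ stays in a compact subset of $\DD$, uniformly in $a$.

\subsection{Averaged areas}
The imaginary part of the kernel can be averaged exactly.

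\begin{lem}\label{lem:area}
For all $x,y\in\DD$,
\[\int_{\Gamma\backslash G}\Im k\big(Z_a(y),Z_a(x)\big)\,\dd a=-\tau\arg(1-\bar xy).\]
\end{lem}

\begin{proof}
The form $\theta=\Im\partial K$ satisfies $\dd\theta=2\omega$. For a path $\sigma$ in $\Omega$ from $Z$ to $W$, put
\[b(\sigma)=\Im k(W,Z)-\int_\sigma\theta .\]
By \eqref{eq:transf} we have $h^*\theta=\theta+\dd\Im\ell_h$, and so $b(h\sigma)=b(\sigma)$. Also, $b$ changes sign when $\sigma$ is reversed.

Let $T$ be the oriented geodesic triangle with vertices $0,x,y$. We apply Stokes' theorem to $Z_a|_T$. Since $k(\cdot,0)=k(0,\cdot)=0$, we get
\begin{equation}\label{eq:stokes}
\Im k\big(Z_a(y),Z_a(x)\big)=2\int_{aT}u^*\omega+\sum_{I}b(u|_{aI}),
\end{equation}
where $I$ runs over the three oriented sides of $T$.

Now we integrate over $a$. The first term on the right gives $2\tau\operatorname{Area}(T)$, where the area is signed. Each function $a\mapsto b(u|_{aI})$ is bounded on $\Gamma\backslash G$. It changes sign under right multiplication by the half-turn about the midpoint of $I$, so its integral is zero.

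It remains to note that $2\operatorname{Area}(T)=-\arg(1-\bar xy)$. This is \eqref{eq:stokes} for the identity map of $\DD$. In that case $b$ vanishes on geodesic segments, as one sees by moving an endpoint to $0$.
\end{proof}

\subsection{A positive definite kernel}
For a unit vector $v\in\CC^p$ we define
\[k_v(Z,W)=-\log\big(1-\langle Zv,Wv\rangle\big)=\sum_{n\ge1}\frac{\langle Zv,Wv\rangle^n}{n}.\]
This kernel is positive definite, because $\langle Zv,Wv\rangle^n=\langle (Zv)^{\otimes n},(Wv)^{\otimes n}\rangle$. Let $\dd v$ be the invariant probability measure on the unit sphere of $\CC^p$.

\begin{lem}\label{lem:window}
For all $Z,W\in\Omega$ the following hold.
\begin{enumerate}
\item $|\Im k(Z,W)-\Im k_v(Z,W)|\le(p-1)\pi/2$ for every unit vector $v$.
\item $\int k_v(Z,Z)\,\dd v\le2\log\cosh\mu_p(0,Z)+\kappa_p$, where $\kappa_p$ depends only on $p$.
\end{enumerate}
\end{lem}

\begin{proof}
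The matrix $M=1-W^*Z$ has positive definite Hermitian part. The same is then true of $M^{-1}$, of the compression of $M^{-1}$ to $v^\perp$, and of the inverse $M'$ of this compression. So the eigenvalues $m_1,\dots,m_{p-1}$ of $M'$ lie in the open right half-plane.

The matrix $M'$ is a Schur complement, and $\det M=\langle Mv,v\rangle\det M'$. It follows that
\[k(Z,W)-k_v(Z,W)=-\sum_{j=1}^{p-1}\log m_j\]
with principal logarithms. Indeed, the two sides are continuous on $\Omega\times\Omega$, have the same exponential, and vanish at $Z=0$. This gives (1).

For (2), let $v_0$ be a unit eigenvector of $Z^*Z$ for the smallest eigenvalue $\tanh^2\mu_p$. Then
\[1-|Zv|^2\ge|\langle v,v_0\rangle|^2\cosh^{-2}\mu_p ,\]
and we may take $\kappa_p=-\int\log|\langle v,v_0\rangle|^2\,\dd v$, which is finite.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Fix $R>0$ and put $r=x_R^2$, so that $-\log(1-r)=2\log\cosh R$. Define a continuous function on the circle by
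\[\mathcal K(t)=\int_{\Gamma\backslash G}\int k_v\big(Z_a(x_Re^{it}),Z_a(x_R)\big)\,\dd v\,\dd a .\]
The inner integral does not depend on the choice of $h$. The measure $\dd a$ is invariant under right multiplication by rotations about $0$. Hence $\mathcal K(t-t')$ is the average of the positive definite kernels $k_v(Z_a(x_Re^{it}),Z_a(x_Re^{it'}))$. By Herglotz's theorem,
\[\mathcal K(t)=\sum_{n\in\mathbb Z}c_ne^{int},\qquad c_n\ge0,\qquad\sum_nc_n=\mathcal K(0).\]

By Lemma \ref{lem:area} and Lemma \ref{lem:window}(1),
\begin{equation}\label{eq:imK}
|\Im\mathcal K(t)-\tau A(t)|\le\frac{(p-1)\pi}2,
\end{equation}
where
\[A(t)=-\arg(1-re^{it})=\sum_{n\ge1}\frac{r^n\sin nt}{n}.\]
We integrate against the conjugate Poisson kernel
\[Q(t)=2\sum_{n\ge1}r^n\sin nt=\frac{\dd}{\dd t}\log|1-re^{it}|^2 .\]
It is odd, and it is positive on $(0,\pi)$. Therefore
\begin{align*}
\Big|\frac1{2\pi}\int_{-\pi}^\pi Q\,\Im\mathcal K\,\dd t\Big|&=\Big|\sum_{n\ge1}r^n(c_n-c_{-n})\Big|\le\mathcal K(0),\\
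\frac1{2\pi}\int_{-\pi}^\pi QA\,\dd t&=\sum_{n\ge1}\frac{r^{2n}}n=-\log(1-r^2),\\
\frac1{2\pi}\int_{-\pi}^\pi|Q|\,\dd t&=\frac2\pi\log\frac{1+r}{1-r}.
\end{align*}
Together with \eqref{eq:imK} these give
\begin{align*}
\mathcal K(0)&\ge-|\tau|\log(1-r^2)-(p-1)\log\frac{1+r}{1-r}\\
&\ge2(|\tau|-p+1)\log\cosh R-(|\tau|+p-1)\log2 .
\end{align*}
On the other hand, Lemma \ref{lem:window}(2) gives
\[\mathcal K(0)\le2\int_{\Gamma\backslash G}\log\cosh\mu_p\big(u(a0),u(ax_R)\big)\,\dd a+\kappa_p .\]
We divide by $2R$ and let $R\to\infty$. By \eqref{eq:lyap} we obtain $\lambda_p\ge|\tau|-p+1$.

It remains to prove sharpness. Let $C$ be compact. Complex conjugation of $\rho$ reverses the sign of $d$ and preserves the exponents, so we may assume $d\ge0$. For each integer $0\le e\le g-1$ there is a variation of Hodge structures on $C$ with monodromy in $\SU(1,1)\cong\SL_2(\RR)$ and Hodge bundle of degree $e$. For $e=0$ take the trivial one. For $e>0$ these are Hitchin's systems of Hodge bundles \cite{Hit}, given by a line bundle $L$ of degree $e$ and a nonzero section of $L^{-2}\otimes\Omega^1_C$. They form the loci called $P_e$ in \cite{Cos}. By Kontsevich's formula their exponent is $e/(g-1)$.

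Write $d=e_1+\dots+e_p$ with $0\le e_j\le g-1$ and $e_p=\max\{0,d-(p-1)(g-1)\}$. Take the direct sum of such variations with degrees $e_1,\dots,e_p$ and of a trivial negative definite bundle of rank $q-p$. It has $\deg F=d$ and $\lambda_p=e_p/(g-1)$. For $p=q$ its monodromy lies in $\SL_2(\RR)^p\subset\Sp(2p,\RR)$. \qed

\subsection{Higher dimensional analogues}
The proof of the inequality uses only a Lipschitz equivariant map and a probability measure invariant under the automorphisms of a disc. Let $M=\Gamma\backslash\mathbb B^n$ be a compact ball quotient of holomorphic sectional curvature $-4$, with K\"ahler form $\omega_M$, and let $\rho\colon\Gamma\to\U(p,q)$. We take for $\DD$ a complex geodesic through the origin and let $a$ run over $\Gamma\backslash\PU(1,n)$.

The rotations and half-turns of $\DD$ extend to $\mathbb B^n$, and the average of $u^*\omega$ over complex tangent lines is
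\[\tau=\int_Mu^*\omega\wedge\omega_M^{n-1}\Big/\int_M\omega_M^n .\]
So the same proof gives $\lambda_p\ge|\tau|-p+1$ for the geodesic flow of $M$.

\section{Main equality in signature $(1,q)$}\label{sec:equality}

In this section we prove Theorem \ref{thm:energy}. Now $\Omega$ is the unit ball of $\CC^q$.

\subsection{The harmonic form}
Let $\mathcal F$ be the Hilbert sum of the spaces $\operatorname{Sym}^n\CC^q$ for $n\ge1$, with their tensor norms. Define a holomorphic map
\[\Phi\colon\Omega\to\mathcal F,\qquad\Phi(z)=\big(z^{\otimes n}/\sqrt n\big)_{n\ge1}.\]
It satisfies $\langle\Phi(z),\Phi(w)\rangle=k(z,w)$. Hence $\|\Phi(z)-\Phi(w)\|^2=D(w,z)$, and $\Phi$ pulls the K\"ahler form of $\mathcal F$ back to $\omega$.

By \eqref{eq:transf}, the Hermitian products of differences $\Phi(z)-\Phi(z')$ are invariant under $\U(1,q)$. These differences span a dense subspace. So $\U(1,q)$ acts on $\mathcal F$ by complex affine isometries, in such a way that $\Phi$ is equivariant. The linear part of this action, composed with $\rho$, defines a flat unitary bundle $\mathcal H$ on $C$.

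Let $u$ be admissible and put $f=\Phi\circ u$. Then $\dd f$ is a bounded closed one-form on $C$ with values in $\mathcal H$. Let $\mathcal E$ be the $L^2$-closure of the space of forms $\dd\varphi$, where $\varphi$ is a smooth section of $\mathcal H$ with compact support. We write
\[\dd f=\alpha+\eta,\qquad\eta\in\mathcal E,\quad\alpha\perp\mathcal E .\]
The form $\alpha$ is closed and coclosed, hence smooth and harmonic. We show that it satisfies the two formulas of Theorem \ref{thm:energy}.

\subsection{The two formulas}
Consider the Hermitian form $\beta\mapsto\|\beta^{1,0}\|^2-\|\beta^{0,1}\|^2$ on square integrable one-forms. It is the integral of a wedge product. By Stokes' theorem and continuity, $\mathcal E$ is orthogonal for it to every closed form. So it has the same value at $\alpha$ as at $\dd f$, and the latter value is $2\int_Cu^*\omega$. This is the formula for $\tau$.

For the exponent, define seminorms on square integrable one-forms by
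\[N_R(\beta)^2=\frac1R\int_{\Gamma\backslash G}\Big\|\int_{a[0,x_R]}\beta\Big\|^2\dd a ,\]
where $\beta$ is lifted to an $\mathcal F$-valued form on $\DD$. Each $N_R$ is continuous for the $L^2$-norm, by the Cauchy--Schwarz inequality. By \eqref{eq:diastasis} and \eqref{eq:lyap},
\begin{equation}\label{eq:Ndf}
\lim_{R\to\infty}N_R(\dd f)^2=2\lambda_1 .
\end{equation}

Write $\alpha=\dd f_0$ on $\DD$. The map $f_0$ is harmonic, so $\Delta\|f_0-f_0(x)\|^2=2|\alpha|^2$ for every fixed $x$. We apply \eqref{eq:green} at $x$ and average over $x\in C$. This gives
\begin{equation}\label{eq:Nalpha}
N_R(\alpha)^2=\frac{\log\cosh R}R\,\frac{\|\alpha\|^2}{\vol(C)} .
\end{equation}

We claim that $N_R(\eta)\to0$. For a compactly supported section $\varphi$, formula \eqref{eq:green} gives
\[R\vol(C)\,N_R(\dd\varphi)^2=2\langle\varphi-S_R\varphi,\varphi\rangle=\int_0^R\tanh(s)\,\langle B_s(-\Delta)\varphi,\varphi\rangle\,\dd s .\]
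The operators $B_s$ are self-adjoint contractions of $L^2(C,\mathcal H)$. They commute with the heat semigroup, since both are given by radial kernels on $\DD$. Hence
\[\langle B_s(-\Delta)\varphi,\varphi\rangle\le\|(-\Delta)^{1/2}\varphi\|^2=\|\dd\varphi\|^2 .\]
By continuity, $N_R(\beta)^2\le\|\beta\|^2/\vol(C)$ for all $\beta\in\mathcal E$ and all $R$. Moreover $N_R(\dd\varphi)^2\le4\|\varphi\|^2/(R\vol(C))$ tends to zero for each $\varphi$. Approximating $\eta$ by forms $\dd\varphi$ proves the claim.

Now \eqref{eq:Ndf} and \eqref{eq:Nalpha} give $2\lambda_1=\|\alpha\|^2/\vol(C)$, which is the formula for $\lambda_1$.

\subsection{The converse to Kontsevich's formula}
If $u$ is holomorphic or antiholomorphic, then $\dd f$ is closed and of pure type, hence harmonic. So $\alpha=\dd f$ and $\lambda_1=|\tau|$.

Conversely, suppose that $\lambda_1=\tau>0$. The case of negative $\tau$ is the same with $\partial$ in place of $\bar\partial$. We take $u$ as in Lemma \ref{lem:admissible}. The two formulas give $\alpha^{0,1}=0$. We shall construct a holomorphic equivariant map as the Poisson integral of the boundary values of $u$.

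\emph{Step 1: the heat flow.} Let $P_t=e^{t\Delta}$ be the heat semigroup of $\DD$. The map $f$ is Lipschitz. The covariant derivatives of $\Phi$ are bounded by homogeneity, so $\Delta f$ is a bounded section of $\mathcal H$. Therefore
\[P_tf=f+\int_0^tP_s\Delta f\,\dd s ,\]
and $\dd P_tf$ is the image of the closed form $\dd f$ under the heat semigroup on $\mathcal H$-valued one-forms of the complete surface $C$. By the spectral theorem, $\dd P_tf$ converges to $\alpha$ in $L^2$.

The first component of $\Phi$ is the inclusion $\Omega\subset\CC^q$. Regarding $u$ as a bounded function with values in $\CC^q$, we conclude that
\begin{equation}\label{eq:dbar}
\bar\partial P_tu\longrightarrow0\quad\text{in }L^2_{\mathrm{loc}}(\DD).
\end{equation}

\emph{Step 2: boundary values.} Since $\lambda_1>0$, the Oseledets theorem shows that $u$ leaves compact sets at linear speed along almost every geodesic ray. As $u$ is Lipschitz, this property depends only on the endpoint $\xi\in\partial\DD$ of the ray. Along such a ray $1-|u|^2$ decays exponentially.

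The invariant metric of the ball is at least $|\dd z|^2/(1-|z|^2)$. So the Euclidean speed of $u$ along the ray decays exponentially too, and $u$ converges to a point $U(\xi)\in\partial\Omega$. By the same comparison of metrics, the limit is the same for all rays ending at $\xi$. In particular $U(\gamma\xi)=\rho(\gamma)U(\xi)$ for $\gamma\in\Gamma$.

Let $\Pi$ be the Poisson integral of $U$. By dominated convergence, $S_Ru\to\Pi$ pointwise as $R\to\infty$. The value $P_tu(x)$ is an average of the values $S_Ru(x)$, over radii that tend to infinity in probability. Hence $P_tu\to\Pi$ pointwise and boundedly. By \eqref{eq:dbar}, the map $\Pi$ is holomorphic.

\emph{Step 3: equivariance.} Suppose that $\Pi$ is constant. Then $U$ is constant, so $\rho$ preserves an isotropic line. The semisimplification of $\rho$ is then the sum of two characters and a unitary representation. The exponent of a character is zero, because time reversal both preserves it and changes its sign. The spectrum of an extension is the union of the spectra of its factors. So $\lambda_1=0$, a contradiction.

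Thus $\Pi$ is nonconstant, and it maps $\DD$ into $\Omega$ by the maximum principle. For $\gamma\in\Gamma$, the bounded holomorphic maps $\Pi\circ\gamma$ and $\rho(\gamma)\circ\Pi$ have the same nontangential limits almost everywhere, so they are equal. Hence $\Pi$ is the period map of a variation of Hodge structures. This completes the proof of Theorem \ref{thm:energy}. \qed

\section{The Lyapunov exponent function in rank two}\label{sec:ranktwo}

In this section we prove Theorem \ref{thm:ranktwo}. The curve $C$ is compact.

\subsection{Real components}
Part (1) is the case $p=q=1$ of Theorems \ref{thm:main} and \ref{thm:energy}, since $\SL_2(\RR)$ is conjugate to $\SU(1,1)$. It was shown in \cite{Cos} that $\lambda_1=e/(g-1)$ on the locus $P_e$ of variations of Hodge structures. We now see that for $e>0$ this locus is the set of minima of $\lambda_1$ among all real representations with the same invariant. It is also the set of minima of Hitchin's energy function \cite{Hit}.

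\subsection{Variation of the complex structure}
We turn to part (2). The action of $\SL_2(\CC)$ on Hermitian $2\times2$ matrices gives a homomorphism to $\SO(1,3)\subset\U(1,3)$ which doubles the top exponent. So it is enough to treat representations into $\U(1,q)$.

The bundle $\mathcal H$, the form $\dd f$ and the space $\mathcal E$ can be defined on $S$ without reference to a complex structure. The volume of $C$ is constant on Teichm\"uller space. By Theorem \ref{thm:energy}, $\lambda_1$ is therefore a constant multiple of the minimum of $\|\beta\|^2$ over $\beta\in\dd f+\mathcal E$. This minimum vanishes if and only if $\dd f\in\mathcal E$, a condition independent of the complex structure.

Fix a complex structure $C$. We now regard $\mathcal H$ as a real Euclidean bundle. Let $\mathcal H_\CC$ be its complexification and let $(\cdot,\cdot)$ be the complex bilinear extension of the scalar product. A real form $\beta=\psi\,\dd z+\bar\psi\,\dd\bar z$ is determined by the element $\psi\,\dd z$ of the Hilbert space $L$ of square integrable $(1,0)$-forms with values in $\mathcal H_\CC$.

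Let $\mathcal E'\subset L$ be the real subspace corresponding to $\mathcal E$, and let $\psi_0$ correspond to $\alpha$. The Hodge decomposition becomes
\begin{equation}\label{eq:hodge}
L=\mathcal E'\oplus i\mathcal E'\oplus L_{\mathrm{hol}},
\end{equation}
where $L_{\mathrm{hol}}$ is the space of holomorphic forms. It is orthogonal for the real part of the Hermitian product, and $\psi_0\in L_{\mathrm{hol}}$.

For the complex structure given by a smooth Beltrami differential $\nu$, the exponent is a fixed positive multiple of
\[E(\nu)=\min_{\psi\in\psi_0+\mathcal E'}\int_C\frac{|\bar\psi-\nu\psi|^2}{1-|\nu|^2}\,\dd x\,\dd y .\]
This is the minimum over a fixed closed affine subspace of a coercive quadratic form that depends real analytically on $\nu$. So $E$ and the minimizer are real analytic in $\nu$. Suitable linear families of Beltrami differentials give holomorphic charts of Teichm\"uller space, so $\lambda_1$ is real analytic.

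We expand along the holomorphic disc $t\mapsto t\nu$. Put $w=\overline{\nu\psi_0}\in L$ and $\psi=\psi_0+\chi$. The integrand is
\[(1+2|t\nu|^2)|\psi|^2-2\Re\big(t\nu(\psi,\psi)\big)+O(|t|^3)|\psi|^2 .\]
The minimizer has $\|\chi\|=O(|t|)$. For such $\chi$ the integral equals
\[\|\psi_0\|^2+\|\chi\|^2-2\Re\big(t\langle\psi_0,w\rangle\big)-4\Re\langle\chi,\bar tw\rangle+2|t|^2\|w\|^2+O(|t|^3).\]
Let $\operatorname{pr}$ be the projection onto $\mathcal E'$ in \eqref{eq:hodge}. Minimizing in $\chi$, we find
\[E(t\nu)=\|\psi_0\|^2-2\Re\big(t\langle\psi_0,w\rangle\big)+2|t|^2\|w\|^2-4\|\operatorname{pr}(\bar tw)\|^2+O(|t|^3).\]

Let $w_0$ be the component of $w$ in $L_{\mathrm{hol}}$. By \eqref{eq:hodge},
\[\|\operatorname{pr}(w)\|^2+\|\operatorname{pr}(iw)\|^2=\|w\|^2-\|w_0\|^2 .\]
So at $t=0$ we have
\[E=\|\psi_0\|^2,\qquad\partial_tE=-\langle\psi_0,w_0\rangle,\qquad\partial_t\partial_{\bar t}E=2\|w_0\|^2 .\]
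The Cauchy--Schwarz inequality gives $E\,\partial_t\partial_{\bar t}E\ge2|\partial_tE|^2$. For positive $E$ this says that $-1/E$ is plurisubharmonic. The functions $\log E$ and $E$ are increasing convex functions of $-1/E$, so they are plurisubharmonic as well. \qed

\begin{rem}
In \cite{Cos} it is suggested that the top exponent should be related to a minimal area. For $\U(1,q)$ the proof gives such a relation. We have $\partial_tE=-\int_C\nu(\psi_0,\psi_0)$. So $C$ is a critical point of $\lambda_1$ exactly when the harmonic map $f_0\colon\DD\to\mathcal F$ is weakly conformal. In that case $\lambda_1\vol(C)$ is the area of a fundamental domain on this minimal surface in Hilbert space.
\end{rem}

\section{The sum of the exponents}\label{sec:sum}

In this section we prove Theorem \ref{thm:sum}. The proof rests on a pointwise inequality for the diastasis.

\begin{lem}\label{lem:hess}
Fix $W\in\Omega$, and put $\phi_W=D(W,\cdot)$ and $\theta_W=\Im\partial\phi_W$. Then $\dd\theta_W=2\omega$, and every tangent vector $X$ to $\Omega$ satisfies
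\[\Hess\phi_W(X,X)\ge\frac4p\,\theta_W(X)^2 .\]
\end{lem}

\begin{proof}
The first claim holds because $\phi_W-K$ is pluriharmonic. For the second, we may assume by invariance that $X$ is based at $0$. The Christoffel symbols vanish there, since $Z\mapsto-Z$ is an isometry.

Write $Y=W^*X=Y_1+iY_2$ with $Y_1,Y_2$ Hermitian. In Hilbert--Schmidt norms,
\[\phi_W(X)=\phi_W(0)-2\Re\tr Y+\|X\|^2-\Re\tr Y^2+O(\|X\|^3).\]
Thus $\theta_W(X)=-\tr Y_2$. Since $\|X\|\ge\|Y\|$, we get
\[\Hess\phi_W(X,X)\ge2\|Y\|^2-2\Re\tr Y^2=4\|Y_2\|^2\ge\frac4p(\tr Y_2)^2 .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
The closure of the $\U(p,q)$-conjugacy class of $\rho$ contains a reductive representation. It has the same Toledo invariant as $\rho$. It also has the same Jordan--H\"older factors, hence the same exponents. So we may assume that $\rho$ is reductive. By Corlette's theorem \cite{Cor} there is then a harmonic equivariant map $u$.

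For $x\in\DD$ put $\phi^x=\phi_{u(x)}\circ u$ and $\theta^x=u^*\theta_{u(x)}$. Since $u$ is harmonic, Lemma \ref{lem:hess} gives
\[\Delta\phi^x\ge\frac4p|\theta^x|^2 .\]
Let $m_s$ denote the average over the circle of radius $s$ about $x$, followed by the average over $x\in C$. By Stokes' theorem, $m_s$ of the tangential component of $\theta^x$ equals
\[2\tau\,\frac{\pi\sinh^2s}{\pi\sinh2s}=\tau\tanh s .\]
By the Cauchy--Schwarz inequality, $m_s(\Delta\phi^x)\ge\frac4p\tau^2\tanh^2s$.

The corresponding average over discs of radius $s$ is therefore at least $4\tau^2/p-o(1)$ as $s\to\infty$. Green's formula \eqref{eq:green} now gives
\[m_R(\phi^x)\ge\Big(\frac{2\tau^2}p-o(1)\Big)R .\]
By \eqref{eq:diastasis} and \eqref{eq:lyap}, the left side is $2(\lambda_1+\dots+\lambda_p)R+o(R)$.
\end{proof}

\section{Open questions}\label{sec:open}

The results above suggest that Kontsevich's formula may be the equality case of an inequality in every signature.

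\begin{question}
Does every representation into $\U(p,q)$ satisfy $\lambda_1+\dots+\lambda_p\ge|\tau|$?
\end{question}

By Theorem \ref{thm:main} the answer is yes for $p=1$ and for $|\tau|=p$. We do not know it in general. The argument of Section \ref{sec:ineq} would give it if $k$ were a positive definite kernel. This fails for $p\ge2$, because the term of bidegree $(2,2)$ in $k(Z,W)$ is
\[\tfrac12\Big(\tr\operatorname{Sym}^2(W^*Z)-\tr{\textstyle\bigwedge^2}(W^*Z)\Big).\]
The argument of Section \ref{sec:equality} cannot be copied either, since $\SU(p,q)$ then has property (T), so that each of its affine isometric actions on a Hilbert space has a fixed point.

It would also be interesting to classify the cases of equality in Theorem \ref{thm:main} for $p\ge2$ and $|\tau|>p-1$. They are not all variations of Hodge structures, because in the examples of Section \ref{sec:ineq} the first $p-1$ summands can be replaced by arbitrary Fuchsian representations of the same degree.

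\end{document}
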